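\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\To}{\Rightarrow}
\newcommand{\case}[1]{\par\smallskip\noindent\fbox{$#1$}\quad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Thin Cells and the Ziqqurath\\ of Exact Sequences of $n$-Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

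\begin{document}
\maketitle

\section{Introduction}

A functor between pointed groupoids has a six-term exact sequence, and the proof takes a few lines. For strict $n$-groupoids the corresponding theorem was obtained by developing a calculus of morphisms between lax transformations. We show that this calculus can be avoided. The one-dimensional argument and a uniqueness lemma for \emph{thin} transformations suffice in every dimension.

\subsection{Summary}

The six-term sequence is due to Gabriel and Zisman \cite{GZ} and, for fibrations, to Brown \cite{Br}. It was extended to dimension two by Hardie, Kamps and Kieboom \cite{HKK} and by Duskin, Kieboom and Vitale \cite{DKV}, the latter using the notion of exactness of \cite{Vi}. Metere \cite{Me} treated all dimensions, in the sesqui-category $n\Gpd_*$ of pointed, weakly invertible, strict $n$-categories, with strict functors and lax transformations. The journal version is due to Kasangian, Metere and Vitale \cite{KMV}. We give a new proof of this theorem; all its terms are defined below.

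\bigskip\noindent\textsc{Main Result.} \emph{Let $n\ge1$.
\begin{enumerate}
\item The sesqui-functors $\pi_0^{(n)},\pi_1^{(n)}:n\Gpd_*\to(n-1)\Gpd_*$ take exact sequences to exact sequences. The second one reverses the $2$-morphisms.
\item If $n\ge2$, then $\pi_1^{(n-1)}\pi_0^{(n)}=\pi_0^{(n-1)}\pi_1^{(n)}$.
\item Let $F:\B\to\C$ be a morphism of $n\Gpd_*$, with $h$-kernel $(\K,P,\varphi)$. In $(n-1)\Gpd_*$ there are a morphism $\Delta$ and a $2$-morphism $\delta:0\To\Delta\,\pi_1F$, natural in $F$, such that
\[
\pi_1\K\xrightarrow{\pi_1P}\pi_1\B\xrightarrow{\pi_1F}\pi_1\C\xrightarrow{\ \Delta\ }\pi_0\K\xrightarrow{\pi_0P}\pi_0\B\xrightarrow{\pi_0F}\pi_0\C
\]
is exact at its four inner terms, with respect to $\pi_1\varphi$, $\delta$, the identity and $\pi_0\varphi$.
\end{enumerate}}

We compare our argument with the thesis \cite{Me}, which is the version of the proof that we have been able to consult. There the main difficulty is to produce $\delta$ as a lax transformation. This is done with a two-dimensional universal property of $h$-pullbacks, which requires lax modifications, their compositions and whiskerings, and a dimension-raising composition of transformations (Chapter~5 and Section~6.1). A loop sesqui-functor is then built and compared with $\pi_1$, and an adjoint of $\pi_0$ is used to show that it preserves exactness.

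None of these constructions occurs here. Two observations replace them.
\begin{itemize}
\item Call a cell of $\K$ thin if the component of $\varphi$ at it is an identity. Thin cells are closed under composition, and parallel transformations with thin components are equal as soon as their projections to $\B$ are equal. We can therefore \emph{write down} $\delta$ by recursion, and its coherence axioms hold automatically.
\item Exactness can be tested by one condition on objects and $1$-cells, imposed on a sequence and on its iterated hom-sequences. The functor $\pi_0$ does not change this condition, and $\pi_1$ selects one of the hom-sequences.
\end{itemize}

The proof is self-contained and includes the construction of the sesqui-category and of the $h$-kernel. Several ingredients are not new. The recursive definitions, the construction of $h$-fibers, the morphism $\nabla$, and the idea of recognizing the hom-part of a comparison as another comparison come from \cite{Me}. Lemma~\ref{const} is a form of the identification of loop objects made there. Lemma~\ref{gpd} is due to Simpson \cite[Theorem 2.1]{Si}. The word ``thin'', and the practice of proving equations by uniqueness of thin cells, are borrowed from the cubical theory of Brown and Higgins \cite{BH}.

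Comma objects of strict $\infty$-categories are studied, by means of the Gray tensor product, in \cite{AM,Ar}. Related exact sequences have been obtained for homotopy types by Buchholtz and Rijke \cite{BR}, and for homotopy posets of weak $\infty$-categories by Gepner and Heine \cite{GH}. Those two results concern different objects from the strict functors and lax transformations considered here.

\subsection{Conventions}

A $0$-category is a set, and an $n$-category is a small category enriched in $(n-1)$-categories. Functors are strict. An $n$-category is also regarded as a category of any higher dimension, with only identity cells above dimension $n$. In particular, for a set $\C$ the hom $\C(x,y)$ has one element if $x=y$, and none otherwise.

Cells are composed in diagrammatic order. We write $f\cdot g$ for $0$-composition and $u\circ v$ for $1$-composition, that is, $0$-composition in a hom. Functors act on the left, so $FG$ means ``first $G$''. A functor and its hom-parts have the same name. An object also denotes the constant functor at it, and $0$ is the constant functor at the base point. An expression such as $c\cdot Fp$, with $p$ a variable, denotes a functor.

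The dual $\C^\circ$ reverses all cells: $\C^\circ(x,y)=\C(y,x)^\circ$. Each statement below has a dual, and \emph{induction hypotheses always include the dual statement}.

\subsection{Synopsis}

Section~2 sets up lax transformations and $h$-fibers. Section~3 gives the test for exactness and proves parts (1) and (2). Section~4 introduces thin cells, proves part (3), and builds the Ziqqurath.

\subsection{Case study: dimension one}

For $n=1$, an object of $\K$ is a pair $(b,\,c:*\to Fb)$. An arrow $(b,c)\to(b',c')$ is an arrow $h:b\to b'$ with $c\cdot Fh=c'$, and $\Delta w$ is the class of $(*,w)$. The sequence is exact at $\pi_0\K$ because any $h:b\to*$ is an arrow $(b,c)\to(*,c\cdot Fh)$. It is exact at $\pi_1\C$ because an arrow $(*,1)\to(*,w)$ is a loop $h$ with $Fh=w$. The same two remarks will prove exactness in Propositions~\ref{nabla} and~\ref{sigma}.

\section{Lax transformations and $h$-fibers}

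\subsection{The data}

\begin{Definition}
Let $F,G:\X\to\Y$ be functors of $n$-categories. A \emph{pre-transformation} $\alpha:F\To G$ is defined as follows.
\case{n=0} There is exactly one if $F=G$, and none otherwise.
\case{n>0} It consists of $1$-cells $\alpha_x:Fx\to Gx$ and of pre-transformations
\[
\alpha^{x,y}:\ \alpha_x\cdot Gp\ \To\ Fp\cdot\alpha_y\ :\ \X(x,y)\to\Y(Fx,Gy).
\]
\end{Definition}

Identities, whiskering by functors $E$ and $H$, and vertical composition are given recursively by
\begin{align}
(1_F)_x&=1_{Fx}, & (1_F)^{x,y}&=1_{F},\notag\\
(H\alpha E)_x&=H(\alpha_{Ex}), & (H\alpha E)^{x,y}&=H\alpha^{Ex,Ey}E,\notag\\
(\alpha\bullet\beta)_x&=\alpha_x\cdot\beta_x, & (\alpha\bullet\beta)^{x,y}&=(\alpha_x\cdot\beta^{x,y})\bullet(\alpha^{x,y}\cdot\beta_y).\label{vert}
\end{align}
Whiskering is functorial in $E$ and $H$ and preserves identities and $\bullet$, and $\bullet$ is associative and unital. Each of these laws is an axiom for categories or functors on objects, and follows from the induction hypothesis on homs. For instance, both bracketings of $\alpha\bullet\beta\bullet\gamma$ have hom-part
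\[
(\alpha_x\cdot\beta_x\cdot\gamma^{x,y})\bullet(\alpha_x\cdot\beta^{x,y}\cdot\gamma_y)\bullet(\alpha^{x,y}\cdot\beta_y\cdot\gamma_y).
\]

A pre-transformation into a product is a pair of pre-transformations. So if $\alpha:U\To U'$ and $\beta:V\To V'$ take values in $\Y(x,y)$ and $\Y(y,z)$, we can whisker $\alpha\times\beta$ with the composition functor. We write $\alpha\cdot\beta$ for the result, and let a functor stand for its identity. The unit laws in the two factors give
\begin{equation}\label{inter}
(\alpha\cdot V)\bullet(U'\cdot\beta)=\alpha\cdot\beta=(U\cdot\beta)\bullet(\alpha\cdot V').
\end{equation}

Every $j$-cell $p$ of $\X$ has a \emph{component} $\alpha_p$, which is a $(j+1)$-cell of $\Y$. For $n=0$ it is the identity of $Fp$. For $n>0$ it is given if $p$ is an object, and it is $(\alpha^{x,y})_p$ if $p$ lies in $\X(x,y)$. We have
\[
(1_F)_p=1_{Fp},\qquad (H\alpha E)_p=H(\alpha_{Ep}),\qquad(\alpha\cdot\beta)_{(p,q)}=\alpha_p\cdot\beta_q.
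\]

\subsection{The sesqui-categorical structure}

\begin{Definition}
For $n=0$, every pre-transformation is a \emph{(lax) transformation}. For $n>0$, $\alpha$ is a transformation if every $\alpha^{x,y}$ is one and
\begin{align}
\alpha^{x,x}(1_x)&=1_{\alpha_x},\tag{U}\\
\alpha^{x,z}(p\cdot q)&=\big(\alpha^{x,y}(p)\cdot Gq\big)\bullet\big(Fp\cdot\alpha^{y,z}(q)\big).\tag{C}
\end{align}
The left-hand sides are whiskerings with the unit functor and the composition functor of $\X$.
\end{Definition}

These are the $2$-morphisms of \cite{Me}. We omit the superscripts when the variables determine them.

\begin{Proposition}\label{sesqui}
Transformations are closed under identities, pairing, whiskering and $\bullet$. Thus $n$-categories, functors and transformations form a sesqui-category.
\end{Proposition}

\begin{proof}
By induction on $n$. Everything is immediate from the definitions, except axiom (C) for the composite of $\alpha:F\To G$ and $\beta:G\To H$. By \eqref{vert}, and by (C) for $\alpha$ and $\beta$, its two sides are
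\begin{align*}
&[\alpha_x\cdot\beta(p)\cdot Hq]\bullet[\alpha_x\cdot Gp\cdot\beta(q)]\bullet[\alpha(p)\cdot Gq\cdot\beta_z]\bullet[Fp\cdot\alpha(q)\cdot\beta_z],\\
&[\alpha_x\cdot\beta(p)\cdot Hq]\bullet[\alpha(p)\cdot\beta_y\cdot Hq]\bullet[Fp\cdot\alpha_y\cdot\beta(q)]\bullet[Fp\cdot\alpha(q)\cdot\beta_z].
\end{align*}
By \eqref{inter}, the two middle factors compose to $\alpha(p)\cdot\beta(q)$ in both lines.
\end{proof}

The dual of $\alpha:F\To G$ is $\alpha^\circ:G^\circ\To F^\circ$, where $\alpha^\circ_x=\alpha_x$ and $(\alpha^\circ)^{x,y}=(\alpha^{y,x})^\circ$. It has the same components as $\alpha$. Formula \eqref{vert} gives $(\alpha\bullet\beta)^\circ=\beta^\circ\bullet\alpha^\circ$, so (U) and (C) are self-dual.

\begin{Lemma}\label{const}
Let $x,y$ be objects of $\C$. Taking components is a bijection between transformations $\varepsilon:x\To y$ of constant functors $\X\to\C$ and functors $\X\to\C(x,y)$. For composable transformations of constant functors, $(\varepsilon\bullet\eta)_p=\varepsilon_p\cdot\eta_p$.
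\end{Lemma}

\begin{proof}
The case $n=0$ is clear. For $n>0$, the transformation $\varepsilon^{a,a'}:\varepsilon_a\To\varepsilon_{a'}$ is again between constant functors. By induction it amounts to a functor $\X(a,a')\to\C(x,y)(\varepsilon_a,\varepsilon_{a'})$, and the axioms read $\varepsilon_{1_a}=1$ and $\varepsilon_{p\cdot q}=\varepsilon_p\circ\varepsilon_q$. This gives the bijection. The last formula holds by definition on objects. For $p$ in $\X(a,a')$, induction and the interchange law of $\C$ give
\[
(\varepsilon\bullet\eta)_p=(\varepsilon_a\cdot\eta_p)\circ(\varepsilon_p\cdot\eta_{a'})=\varepsilon_p\cdot\eta_p.\qedhere
\]
\end{proof}

\subsection{The standard $h$-fiber}

\begin{Proposition}\label{fiber}
Let $F:\B\to\C$ be a functor and $x$ an object of $\C$. There are an $n$-category $\K=x\dn F$, a functor $P:\K\to\B$ and a transformation $\varphi:x\To FP$ with the following property. For every $\A$, the map $L\mapsto(PL,\varphi L)$ is a bijection from functors $\A\to\K$ to pairs $(G:\A\to\B,\ \varepsilon:x\To FG)$.
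\end{Proposition}

We call $x\dn F$ the \emph{past $h$-fiber}. The \emph{future $h$-fiber} $F\dn x=(x\dn F^\circ)^\circ$ has the same property for transformations $FG\To x$.

\begin{proof}
For $n=0$ take $F^{-1}(x)$. Let $n>0$.

$\bullet$ (\emph{on objects}) An object of $\K$ is a pair $k=(b,\,c:x\to Fb)$. Put $Pk=b$ and $\varphi_k=c$.

$\bullet$ (\emph{on homs}) For $k'=(b',c')$, let $\K(k,k')$ be the future $h$-fiber over $c'$ of the functor $c\cdot F(-):\B(b,b')\to\C(x,Fb')$:
\begin{equation}\label{hom}
\K(k,k')=\big(c\cdot F(-)\big)\dn c'.
\end{equation}
Its projection and its universal transformation are taken as the hom-parts of $P$ and $\varphi$.

By the universal property of \eqref{hom}, units and composition can be defined by
\begin{equation}\label{comp}
\begin{aligned}
P(1_k)&=1_b,&\varphi(1_k)&=1_c,\\
P(p\cdot q)&=Pp\cdot Pq,\qquad&\varphi(p\cdot q)&=\big(\varphi(p)\cdot FPq\big)\bullet\varphi(q).
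\end{aligned}
\end{equation}
Both bracketings of $p\cdot q\cdot r$ correspond to the pair
\[
Pp\cdot Pq\cdot Pr,\qquad\big(\varphi(p)\cdot FPq\cdot FPr\big)\bullet\big(\varphi(q)\cdot FPr\big)\bullet\varphi(r).
\]
Likewise $1\cdot p$ and $p\cdot1$ correspond to $(Pp,\varphi(p))$. So $\K$ is an $n$-category, and \eqref{comp} says that $P$ is a functor and $\varphi$ a transformation.

Given $(G,\varepsilon)$, we must put $La=(Ga,\varepsilon_a)$, and the hom-part of $L$ at $(a,a')$ must be the functor corresponding to $(G,\varepsilon^{a,a'})$. By \eqref{comp}, the functoriality of $G$ and the axioms for $\varepsilon$ say exactly that $L$ is a functor.
\end{proof}

In particular, a $1$-cell $(b,c)\to(b',c')$ is a pair $(h,\gamma)$ with $h:b\to b'$ and $\gamma:c\cdot Fh\to c'$. We have $\varphi_{(h,\gamma)}=\gamma$ and
\[
(h,\gamma)\cdot(h',\gamma')=\big(h\cdot h',\ (\gamma\cdot Fh')\circ\gamma'\big).
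\]

\section{$n$-Groupoids and exact sequences}

\subsection{$n$-Groupoids}

\begin{Definition}
The following notions are defined together.
\case{n=0} A $0$-groupoid is a set. A map is \emph{$h$-surjective} if it is surjective, and an \emph{equivalence} if it is bijective.
\case{n>0} An \emph{$n$-groupoid} is an $n$-category whose homs are $(n-1)$-groupoids, and in which the functors $f\cdot-$ and $-\cdot f$ are equivalences for every $1$-cell $f$. A functor $E$ of $n$-groupoids is \emph{essentially surjective} if every object $y$ of its codomain receives a $1$-cell $Ex\to y$. It is \emph{$h$-surjective} (an \emph{equivalence}) if, in addition, all its hom-parts are $h$-surjective (equivalences).
\end{Definition}

Write $u\sim v$ if there is a cell $u\to v$. This is an equivalence relation on the objects of a groupoid $\X$: given $f:u\to v$, the functor $f\cdot-:\X(v,u)\to\X(u,u)$ is essentially surjective, so $\X(v,u)$ is not empty. Let $|\X|$ be the set of classes. If the homs of $\C$ are groupoids, the sets $|\C(x,y)|$ are the hom-sets of a category $\Ho\C$.

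\begin{Lemma}[Simpson]\label{gpd}
Let $\C$ be an $n$-category whose homs are $(n-1)$-groupoids. Then $\C$ is an $n$-groupoid if and only if every arrow of $\Ho\C$ has a right inverse, that is, if and only if $\Ho\C$ is a groupoid.
\end{Lemma}

\begin{proof}
Necessity follows from the essential surjectivity of $f\cdot-$. For the converse, observe that an equivalence reflects $\sim$. Hence a functor of groupoids is an equivalence exactly when it and all its iterated hom-parts are bijective on classes of objects. So two properties of bijections carry over to equivalences:
\begin{enumerate}
\item[(a)] if $E'$ is one, then $E$ is one if and only if $E'E$ is;
\item[(b)] if $E'E$ and $E''E'$ are, so is $E$.
\end{enumerate}
Let $\theta:f\to f'$ be a $2$-cell. The functors $f\cdot-$ and $f'\cdot-$ agree on classes of objects. On the hom from $u$ to $v$ they satisfy
\[
(f\cdot p)\circ(\theta\cdot v)=(\theta\cdot u)\circ(f'\cdot p).
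\]
Composing with $\theta\cdot v$ or with $\theta\cdot u$ is an equivalence. By (a), $f\cdot-$ is therefore an equivalence if and only if $f'\cdot-$ is. Now if $g$ is inverse to $f$ in $\Ho\C$, it follows that $(g\cdot f)\cdot-$ and $(f\cdot g)\cdot-$ are equivalences, and so is $f\cdot-$ by (b). The same argument applies to $-\cdot f$.
\end{proof}

By induction, the dual of an $n$-groupoid is an $n$-groupoid, and an $(n-1)$-groupoid is an $n$-groupoid. Since $\sim$ is symmetric, $h$-surjectivity is self-dual.

\begin{Corollary}
If $\B$ and $\C$ are $n$-groupoids, so is $x\dn F$.
\end{Corollary}

\begin{proof}
Let $n>0$. The homs \eqref{hom} are groupoids by induction. Given $(h,\gamma):(b,c)\to(b',c')$, choose $h':b'\to b$ and $\eta:h\cdot h'\to1_b$. As $\C(x,Fb)$ is a groupoid, there are $\gamma':c'\cdot Fh'\to c$ and a cell $\xi:(\gamma\cdot Fh')\circ\gamma'\to c\cdot F\eta$. Then $(\eta,\xi)$ is a $2$-cell $(h,\gamma)\cdot(h',\gamma')\to1$, and Lemma~\ref{gpd} applies.
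\end{proof}

From now on all $n$-categories are $n$-groupoids. In $n\Gpd_*$ each of them has a base point $*$, functors preserve it, and transformations satisfy $\alpha_*=1_*$. The \emph{$h$-kernel} of a pointed functor $F$ is $*\dn F$, with base point $(*,1_*)$. In Proposition~\ref{fiber}, $L$ is pointed exactly when $G$ and $\varepsilon$ are.

\subsection{Exact sequences}

\begin{Definition}
A \emph{past sequence} $S=(G,\varepsilon,F)$ consists of functors $\A\xrightarrow{G}\B\xrightarrow{F}\C$, an object $x$ of $\C$, and a transformation $\varepsilon:x\To FG$. It is \emph{exact} if the corresponding comparison $L:\A\to x\dn F$ is $h$-surjective. \emph{Future} sequences, with $\varepsilon:FG\To x$, and their exactness are defined dually. In $n\Gpd_*$ all the data are pointed and $x=*$.
\end{Definition}

If $n>0$, each pair of objects $a,a'$ of $\A$ determines a \emph{hom-sequence}
\[
S(a,a'):\qquad\A(a,a')\xrightarrow{\ G\ }\B(Ga,Ga')\xrightarrow{\ \varepsilon_a\cdot F(-)\ }\C(x,FGa'),
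\]
with transformation $\varepsilon^{a,a'}:\varepsilon_a\cdot FG(-)\To\varepsilon_{a'}$. It is a future sequence of $(n-1)$-groupoids.

\begin{Proposition}\label{test}
Let $n>0$. A past sequence $S$ is exact if and only if all the $S(a,a')$ are exact and
\begin{enumerate}
\item[\rm(E)] for every object $b$ of $\B$ and every $c:x\to Fb$, there are an object $a$ of $\A$ and a $1$-cell $h:Ga\to b$ with $\varepsilon_a\cdot Fh\sim c$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Condition (E) says that there is a $1$-cell $La\to(b,c)$. By the construction of $L$, its hom-part at $(a,a')$ is the comparison of $S(a,a')$.
\end{proof}

\subsection{The sesqui-functors $\pi_0$ and $\pi_1$}

The sesqui-functor $\pi_0=\pi_0^{(n)}$ is defined by recursion, together with the fact that it preserves finite products.
\case{n=1} Put $\pi_0\C=|\C|$. Functors joined by a transformation induce the same map.
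\case{n>1} Keep the objects, and apply $\pi_0^{(n-1)}$ to the homs, to the unit and composition functors, and to the hom-parts of functors and transformations. The component $(\pi_0\alpha)_x$ is $\alpha_x$, or its class if $n=2$.

\smallskip
Since $\pi_0^{(n-1)}$ is a sesqui-functor preserving finite products, all axioms are inherited, and the operations \eqref{vert} and finite products are preserved. For $n>1$ we have $\Ho\pi_0\C=\Ho\C$, so $\pi_0\C$ is a groupoid by Lemma~\ref{gpd}. Note that $\pi_0^{(n)}$ leaves $(n-1)$-groupoids and their functors unchanged.

In the pointed case, put $\pi_1\C=\C(*,*)$, with base point $1_*$, and let $\pi_1F$ be the hom-part of $F$ at $(*,*)$. For $\alpha:F\To G$, put $\pi_1\alpha=\alpha^{*,*}:\pi_1G\To\pi_1F$, which is pointed by (U). By \eqref{vert}, $\pi_1$ is a sesqui-functor that reverses $2$-morphisms. By Lemma~\ref{const}, $\C(*,*)$ has the universal property of the loop object $\Omega\C$, so this agrees with the description $\pi_1=\pi_0\Omega$ in \cite{Me}.

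\begin{proof}[Proof of parts (1) and (2) of the Main Result]
For a pointed sequence $S$ we have $\pi_1S=S(*,*)$. So $\pi_1$ preserves exactness by Proposition~\ref{test}.

For $\pi_0$ we use induction, on sequences that need not be pointed. Let $S$ be exact. If $n=1$ and $Fb\sim x$, then (E) gives $Ga\sim b$ for some $a$, so $\pi_0S$ is exact. If $n>1$, condition (E) depends only on the categories $\Ho$, so it holds for $\pi_0S$. Moreover $(\pi_0S)(a,a')=\pi_0\big(S(a,a')\big)$ is exact by induction.

Part (2) is the definition of $\pi_0^{(n)}$ on homs, read at $(*,*)$, for groupoids, functors and transformations alike.
\end{proof}

\section{Thin cells and the long exact sequence}

Fix a functor $F:\B\to\C$ of $n$-groupoids, an object $x$ of $\C$, and the $h$-fiber $(\K,P,\varphi)=x\dn F$. No base points are used before Section~\ref{six}.

\subsection{Connecting morphism $\nabla$}

Let $b$ be an object of $\B$. By Lemma~\ref{const} and Proposition~\ref{fiber}, there is a unique functor
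\[
\nabla=\nabla_b:\C(x,Fb)\to\K\qquad\text{with}\qquad P\nabla=b,\qquad\varphi_{\nabla v}=v\ \text{ for all cells }v.
\]
On objects, $\nabla w=(b,w)$. The homs of $\K$ are future $h$-fibers, and we write $\nabla'$ for the dual construction applied to them.

\begin{Lemma}\label{vertical}
Let $n>0$ and let $(h,\gamma):k\to\nabla w$ be a $1$-cell of $\K$. Then
\[
(h,\gamma)\cdot\nabla v=\nabla'_h(\gamma\circ v)
\]
as functors $\C(x,Fb)(w,w')\to\K(k,\nabla w')$.
\end{Lemma}

\begin{proof}
Both sides have constant projection $h$. By \eqref{comp}, the transformation corresponding to the left-hand side is the vertical composite of two transformations of constant functors, which correspond to the functors $v\mapsto\gamma$ and $v\mapsto v$. By Lemma~\ref{const} it has components $\gamma\circ v$, and it is determined by them.
\end{proof}

\begin{Proposition}\label{nabla}
The sequence $\C(x,Fb)\xrightarrow{\nabla}\K\xrightarrow{P}\B$, with the identity transformation of $P\nabla=b$, is exact both as a past and as a future sequence.
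\end{Proposition}

\begin{proof}
For $n=0$, the image of $\nabla$ is $P^{-1}(b)$. For $n>0$ we apply Proposition~\ref{test}.

$\bullet$ (\emph{on objects}) Let $k=(b',c)$. Given $h:b\to b'$, the functor $-\cdot Fh$ is essentially surjective, so there are $w$ and $\gamma:w\cdot Fh\to c$. Then $(h,\gamma):\nabla w\to k$ lies over $h$. This proves (E). Given $h:b'\to b$, the $1$-cell $(h,1):k\to\nabla(c\cdot Fh)$ lies over $h$. This proves the dual of (E).

$\bullet$ (\emph{on homs}) Lemma~\ref{vertical}, applied to the identity of $\nabla w$, shows that the hom-part of $\nabla$ at $(w,w')$ is $\nabla'_{1_b}$. So the hom-sequence is the sequence of the statement for the future $h$-fiber $\K(\nabla w,\nabla w')$. It is exact by induction.
\end{proof}

\subsection{Thin cells}

\begin{Definition}
A cell $p$ of $\K$ of positive dimension is \emph{thin} if $\varphi_p$ is an identity. A transformation with values in $\K$ is \emph{thin} if all its components are thin. The same definitions apply to future $h$-fibers.
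\end{Definition}

The universal transformation of $\K(k,k')$ is $\varphi^{k,k'}$. Hence a cell of positive dimension of $\K(k,k')$ is thin in that $h$-fiber exactly when it is thin in $\K$.

\begin{Lemma}\label{thin}
\begin{enumerate}
\item[\rm(a)] Identity cells and composites of thin cells are thin. Vertical composites of thin transformations are thin.
\item[\rm(b)] If $\alpha,\beta:U\To V:\X\to\K$ are thin and $P\alpha=P\beta$, then $\alpha=\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For any composable transformations $\alpha,\beta$,
\begin{equation}\label{star}
(\alpha\bullet\beta)_p\ \text{ is a composite of }\alpha_p,\ \beta_p\text{ and identity cells.}
\end{equation}
This is clear when $p$ is an object. It follows in general by induction from \eqref{vert}, because whiskering a cell by a $1$-cell means composing it with an identity cell.

By (C) and \eqref{star}, $\varphi_{p\cdot q}$ is a composite of $\varphi_p$, $\varphi_q$ and identity cells. By (U), $\varphi_{1_k}$ is an identity. The iterated hom-parts of $\varphi$ also satisfy (C) and (U), so the same holds for composites along every dimension and for all identity cells. A composite of identity cells is an identity, and this proves the first assertion. The second now follows from \eqref{star}.

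(b) For $n=0$ there is nothing to prove. Let $n>0$. A thin $1$-cell with target $(b,c)$ has the form $(h,1_c)$, so $\alpha_a=\beta_a$ for every object $a$. Then $\alpha^{a,a'}$ and $\beta^{a,a'}$ are parallel thin transformations into the $h$-fiber $\K(Ua,Va')$, with the same projection. They are equal by induction.
\end{proof}

\subsection{Connecting $2$-morphism $\sigma$}

\begin{Proposition}\label{sigma}
Let $k=(b_0,c)$ be an object of $\K$ and $b$ an object of $\B$, and put $E=c\cdot F(-)$. There is a unique thin transformation $\sigma:k\To\nabla E$ with $P(\sigma_p)=p$ for all cells $p$ of $\B(b_0,b)$. With this transformation, the sequence
\[
\B(b_0,b)\xrightarrow{\ E\ }\C(x,Fb)\xrightarrow{\ \nabla\ }\K
\]
is exact.
\end{Proposition}

\begin{proof}
The transformation $P\sigma:b_0\To b$ is determined by its components (Lemma~\ref{const}). So uniqueness follows from Lemma~\ref{thin}(b). Existence and exactness are proved by induction.

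\case{n=0} If $b\ne b_0$, both $\B(b_0,b)$ and $\nabla^{-1}(k)$ are empty. If $b=b_0$, both have one element and $\nabla E=k$.

\case{n>0} We define $\sigma$, and then check its axioms and exactness.

$\bullet$ (\emph{on objects}) For $h:b_0\to b$, put $\sigma_h=(h,1_{Eh}):k\to\nabla Eh$.

$\bullet$ (\emph{on homs}) For $h,h':b_0\to b$ we need a transformation $\sigma_h\cdot\nabla E(-)\To\sigma_{h'}$ of functors from $\B(b_0,b)(h,h')$ to
\[
\K(k,\nabla Eh')=E\dn Eh'.
\]
Apply the induction hypothesis to this future $h$-fiber, to its object $\sigma_{h'}=(h',1)$, and to the object $h$ of $\B(b_0,b)$. It gives a thin transformation $\sigma':\nabla'_hE\To\sigma_{h'}$ with $P(\sigma'_p)=p$, for which $(E,\sigma',\nabla'_h)$ is exact. By Lemma~\ref{vertical},
\begin{equation}\label{self}
\sigma_h\cdot\nabla(-)=\nabla'_h .
\end{equation}
So we may put $\sigma^{h,h'}=\sigma'$. All components of $\sigma$ are then thin, and $P(\sigma_p)=p$.

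$\bullet$ (\emph{axioms}) Axiom (C) for $\sigma$ reads
\[
\sigma^{h,h''}(p\circ q)=\big(\sigma^{h,h'}(p)\cdot\nabla Eq\big)\bullet\sigma^{h',h''}(q).
\]
The two sides are parallel transformations into the $h$-fiber $\K(k,\nabla Eh'')$. They are thin by Lemma~\ref{thin}(a). Their projections are transformations $h\To h''$ of constant functors. Since $P\nabla$ is constant, Lemma~\ref{const} shows that both projections correspond to the functor $(p,q)\mapsto p\circ q$. By Lemma~\ref{thin}(b), the two sides are equal. In the same way, the two sides of (U) are thin and project to the identity of $h$, so they are equal.

$\bullet$ (\emph{exactness}) Let $(h,\gamma):k\to\nabla w$ be a $1$-cell. Then $\gamma:Eh\to w$ is a $1$-cell of $\C(x,Fb)$, and \eqref{comp} gives $\sigma_h\cdot\nabla\gamma=(h,\gamma)$. This is condition (E). By \eqref{self}, the hom-sequence at $(h,h')$ is $(E,\sigma',\nabla'_h)$, which is exact. Proposition~\ref{test} concludes the proof.
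\end{proof}

\subsection{The six-term sequence of $F$}\label{six}

\begin{proof}[Proof of part (3) of the Main Result]
Let $F$ be pointed, and take $x$, $b$ and $k$ to be the base points. Then $E=\pi_1F$. Both $\nabla$ and $\sigma$ are pointed, since $\nabla1_*=(*,1_*)$ and $\sigma_{1_*}=(1_*,1)$. Consider the sequence of $n$-groupoids
\[
\pi_1\B\xrightarrow{\pi_1F}\pi_1\C\xrightarrow{\ \nabla\ }\K\xrightarrow{\ P\ }\B\xrightarrow{\ F\ }\C .
\]
It is exact at $\pi_1\C$ by Proposition~\ref{sigma} and at $\K$ by Proposition~\ref{nabla}. It is exact at $\B$ because the comparison there is an identity.

Apply $\pi_0^{(n)}$, which leaves $\pi_1F:\pi_1\B\to\pi_1\C$ unchanged, and put
\[
\Delta=\pi_0\nabla,\qquad\delta=\pi_0\sigma .
\]
Part (1) gives exactness at $\pi_1\C$, $\pi_0\K$ and $\pi_0\B$. Exactness at $\pi_1\B$ follows by applying $\pi_1$ to $(P,\varphi,F)$.

It remains to check naturality. A commutative square $\tilde FU=VF$ of pointed functors induces $W:\K\to\tilde\K$ with $\tilde PW=UP$ and $\tilde\varphi W=V\varphi$. The universal property gives $W\nabla=\tilde\nabla\,\pi_1V$. Since $W$ preserves thin cells, Lemmas~\ref{const} and~\ref{thin}(b) give $W\sigma=\tilde\sigma\,\pi_1U$. Applying $\pi_0$ yields the naturality of $\Delta$ and $\delta$.
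\end{proof}

\begin{Remark}
In \cite{Me}, $\sigma$ is specified by its projection to $\B$ and by requiring its dimension-raising composite with $\varphi$ to be an identity modification. The components of that composite are the cells $\varphi_{\sigma_p}$. So that transformation is thin, and by uniqueness our $\Delta$ and $\delta$ are the ones of \cite{Me}.
\end{Remark}

\subsection{The Ziqqurath}

\begin{Corollary}
Let $F:\B\to\C$ be a morphism of $n\Gpd_*$. For $0\le j\le n$ there is an exact sequence $R_j$ of pointed $(n-j)$-groupoids with $3(j+1)$ terms, made of the blocks
\[
\pi_0^{\,j-i}\pi_1^{\,i}\K\to\pi_0^{\,j-i}\pi_1^{\,i}\B\to\pi_0^{\,j-i}\pi_1^{\,i}\C,\qquad i=j,\,j-1,\dots,0,
\]
where exponents denote iteration. The terms with $i\ge1$ are strict monoidal, with weakly invertible objects, and the morphisms between them are strict monoidal. The terms with $i\ge2$ are commutative.
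\end{Corollary}

\begin{proof}
Let $R_0=(P,\varphi,F)$ and let $R_1$ be the six-term sequence. Suppose that $1\le j<n$ and that $R_j$ has been built and begins with $\pi_1^{\,j}R_0$. By part (1), $\pi_1^{\,j}R_1$ and $\pi_0R_j$ are exact. By part (2), the first ends with
\[
\pi_1^{\,j}\pi_0R_0=\pi_0\pi_1^{\,j}R_0,
\]
which is the beginning of the second. Pasting them gives $R_{j+1}$, which begins with $\pi_1^{\,j+1}R_0$.

Composition makes each $\pi_1\X$ strict monoidal with weakly invertible objects, and $\pi_1$ of a functor preserves this structure. So does $\pi_0$, since it preserves products. On $\pi_1\pi_1\X$, the $0$- and $1$-compositions of $\X$ have the same unit and satisfy the interchange law. By the Eckmann--Hilton argument they coincide and are commutative.
\end{proof}

For $n\ge1$, the bottom row $R_n$ thus consists of $3(n-1)$ abelian groups, three groups and three pointed sets. It has six terms for $n=1$ and nine for $n=2$, as in \cite{GZ} and \cite{DKV}.

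\end{document}
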